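\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{lmodern,mathtools,microtype}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Rea}{\mathfrak{Re}}

\begin{document}
\title[The optimal angle on $L^p(\ell^q)$ from Doob's inequality]
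{The optimal calculus angle on $L^p(\ell^q)$ from Doob's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of D.~He's theorem that generators of symmetric
contraction semigroups have a holomorphic H\"ormander calculus on
$L^p(X;\ell^q)$ at the optimal angle
$\sigma=\max\{\arcsin|1-2/p|,\arcsin|1-2/q|\}$.
The proof differentiates one weighted $L^2$ norm on a finite graph and
estimates the weights by Doob's maximal inequality. It treats all
exponents together and assumes no functional calculus on $L^p$, not even
the scalar one. It also lowers the polynomial degree in the bound for
imaginary powers from $2$ to $(1+3\sin\sigma)/2$, and the boundary
Sobolev order by the same amount.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:introduction}

A universal multiplier theorem gives conditions on a function $m$ under
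which $m(\cL)$ is bounded outside $L^2$ for a whole class of operators
$\cL$. Here $\cL$ is nonnegative and selfadjoint on $L^2(X,\mu)$, the
measure $\mu$ is $\sigma$-finite, and $m(\cL)$ is defined by the spectral
theorem. We write $P_z=e^{-z\cL}$ and assume only that $(P_t)_{t>0}$ is a
symmetric contraction semigroup:
\[
 \|P_tf\|_{L^r}\le\|f\|_{L^r},
 \qquad f\in L^2\cap L^r,\quad t>0,\quad 1\le r\le\infty.
\]
The orthogonal projection onto $\ker\cL$ is denoted by $\Pi_0$.

Our multipliers belong to $H^\infty(\Sigma_\theta)$, where
$\Sigma_\theta=\{z\ne0:|\arg z|<\theta\}$, and have an arbitrary value
$m(0)$ at the origin. A \emph{bounded $H^\infty(\Sigma_\theta)$ calculus}
is a bound for $m(\cL)$ by a constant times
$\|m\|_{H^\infty(\Sigma_\theta)}+|m(0)|$. The smoothness of the
nontangential boundary values is measured by
\[
 \cH^s_\theta(m)=\|m\|_{H^\infty(\Sigma_\theta)}
 +\sum_{\pm}\sup_{t>0}
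 \|\eta(\cdot)\,m(t\,\cdot\,e^{\pm i\theta})\|_{H^s(\R)},
\]
where $H^s$ is the $L^2$ Sobolev space and
$\eta\in C_c^\infty((0,\infty))$ equals one near $[1/2,2]$.
For exponents in $(1,\infty)$ we set $r'=r/(r-1)$ and
\[
 \sigma_r=\arcsin|1-2/r|,\qquad
 \sigma_{p,q}=\max\{\sigma_p,\sigma_q\},\qquad
 \phi_{p,q}=\frac\pi2-\sigma_{p,q}.
\]

The scalar theory begins with Stein \cite{Stein} and Cowling
\cite{Cowling}. Carbonaro--Dragi\v cevi\'c \cite{CD} reached the angle
$\sigma_p$ on $L^p(X)$, which the Ornstein--Uhlenbeck operator shows to be
best possible \cite{GCMST}. They used the Nazarov--Treil Bellman function
to prove a bilinear embedding at complex times, deduced the bound
$C_p(1+|\tau|)^{1/2}e^{\sigma_p|\tau|}$ for $\cL^{i\tau}$, and passed to
general multipliers by the Mellin transform method of Meda \cite{Meda}.

For functions with values in a UMD lattice, Xu \cite{Xu} obtained a
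calculus at some angle below $\pi/2$. Van Neerven \cite{vN} did the same
for Ornstein--Uhlenbeck operators and all UMD spaces. As reported in
\cite{He}, he also found the dimension-free angle of analyticity of the
$L^q$-valued Ornstein--Uhlenbeck semigroups. The optimal universal
calculus angle on $L^p(X;\ell^q)$ was determined by He \cite{He}. The proof
there, which is the only one we know, extrapolates from the theorems of
\cite{CD} and \cite{Xu}. It solves a Banach-valued obstacle problem,
derives contact estimates from complex contractivity, turns them into weak
type bounds by a Mellin reconstruction, and interpolates in several ranges
of exponents.

We prove He's theorem directly, in a slightly stronger form. Operators act
on sequences coordinatewise, and
$\langle f,g\rangle=\sum_j\int f_j\overline{g_j}\,d\mu$. They are first
defined on finite sequences with entries in $L^2\cap L^p$, and then
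extended by density.

\begin{maintheorem}\label{thm:A}
Let $1<p,q<\infty$ and $\beta=(1+3\sin\sigma_{p,q})/2$, so that
$\beta<2$. For every generator $\cL$ as above and every $\tau\in\R$,
\begin{equation}\label{eq:powers}
 \|\cL^{i\tau}(I-\Pi_0)\|_{L^p(X;\ell^q)\to L^p(X;\ell^q)}
 \le C_{p,q}(1+|\tau|)^{\beta}e^{\sigma_{p,q}|\tau|}.
\end{equation}
When $\sigma_{p,q}>0$ and $s>\beta+1$, every
$m\in H^\infty(\Sigma_{\sigma_{p,q}})$ satisfies
\begin{equation}\label{eq:multiplier}
 \|m(\cL)\|_{L^p(X;\ell^q)\to L^p(X;\ell^q)}
 \le C_{p,q,s}\bigl(\cH^s_{\sigma_{p,q}}(m)+|m(0)|\bigr).
\end{equation}
When $\sigma_{p,q}=0$, that is $p=q=2$, all bounded Borel functions are
multipliers. In both cases the $H^\infty(\Sigma_\theta)$ calculus is
bounded for each $\theta>\sigma_{p,q}$. No angle smaller than
$\sigma_{p,q}$ works for all generators.
\end{maintheorem}

The main theorem of \cite{He} is this statement with $2$ in place of
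$\beta$. We do not claim that $\beta$ is optimal. For $p=q\ne2$ it is
larger than the exponent $1/2$ of \cite{CD}.

The proof uses none of the steps listed above, and it does not use the
theorems of \cite{CD} or \cite{Xu}. It needs no square function estimate
and no analyticity of the semigroup on $L^p$. Beyond basic spectral theory
and Fourier analysis, we quote only the Riesz--Thorin theorem and the
weighted Doob inequality \eqref{eq:doob}.

\medskip
\noindent\emph{Strategy of the proof.}
By approximation, $X$ may be taken finite. For $0<\alpha<\cos\theta$ we
differentiate
\[
 \int_X|P_{te^{i\theta}}f|^2\Bigl(\frac{a_t}{b_t}\Bigr)^{\alpha}d\mu,
\]
where $b_t>0$ solves a heat equation and $a_t>0$ is a supersolution of the
backward equation. An elementary bound for $\cosh(\alpha d+i\theta)$ shows
that this quantity decreases, at a rate which controls a weighted
Dirichlet form. We take for $a_t$ the expected maximum of a martingale and
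obtain a bilinear embedding in weighted $L^2$, with two arbitrary weights.
The exponents $p$ and $q$ enter only afterwards, when the weights are
chosen for each coordinate. This choice is possible as soon as $|1-2/p|$
and $|1-2/q|$ are both less than $\alpha$, which explains the angle.

Several ingredients come from earlier work. The heat flow method and the
passage from a complex-time embedding to multipliers are those of
\cite{CD}, and our integrand is a relative of the term
$|\zeta|^2|\eta|^{2-p'}$ in the Bellman function used there.
Domelevo--Kriegler--Petermichl \cite{DKP} studied the calculus on weighted
$L^2$ for semigroup $A_2$ weights. Quotients of positive supersolutions
are a known source of Hardy inequalities \cite{DFP}. Reductions of form
inequalities to two points are standard \cite{Haase,HKV}, and the
martingale is Rota's \cite{Rota}. The weights are chosen by Calder\'on's
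factorization \cite{Calderon}, in the spirit of the Schur test; compare
\cite{Pisier}. The example for sharpness is a condensed version of the one
in \cite{He}. Our contribution is the two-weight estimate
(Lemma~\ref{lem:form} and Proposition~\ref{prop:weighted}) and its use for
mixed norms.

\medskip
\noindent\emph{Organization of the paper.}
Section~\ref{sec:preparation} proves the bilinear embedding, first with
weights on a finite graph and then on $L^p(X;\ell^q)$.
Section~\ref{sec:calculus} deduces Theorem~\ref{thm:A}.
Section~\ref{sec:applications}, which is not needed for that theorem,
applies the same argument to iterated sequence spaces.

\section{Preparation}\label{sec:preparation}

In Subsections~\ref{subsec:form}--\ref{subsec:weighted}, $X$ is a finite
set whose points have masses $\mu_x>0$, and
\begin{equation}\label{eq:graph}
 \cL f(x)=\sum_{y}k_{xy}\nabla f(x,y),\qquad
 \nabla f(x,y)=f(x)-\omega_{xy}f(y).
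\end{equation}
Here $c_{xy}=\mu_xk_{xy}$ is nonnegative and symmetric, $|\omega_{xy}|=1$
and $\omega_{yx}=\overline{\omega_{xy}}$. Terms with $y=x$ are allowed.
By symmetry,
\begin{equation}\label{eq:green}
 \langle\cL f,g\rangle
 =\frac12\sum_{x,y}c_{xy}\nabla f(x,y)\overline{\nabla g(x,y)}.
\end{equation}
Dropping the phases gives a reversible Markov semigroup:
\[
 \cG u(x)=\sum_yk_{xy}\bigl(u(x)-u(y)\bigr),\qquad Q_t=e^{-t\cG}.
\]

\subsection{A weighted form inequality}\label{subsec:form}

\begin{lemma}\label{lem:form}
Let $\alpha,\eps>0$, $\cos\theta=\alpha+2\eps$ and $\kappa=\alpha+\eps$.
For $a,b:X\to(0,\infty)$ put
\[
 W=\Bigl(\frac ab\Bigr)^\alpha,\qquad
 w_{xy}=\Bigl(\frac{a(x)+a(y)}{b(x)+b(y)}\Bigr)^\alpha .
\]
Then every $f:X\to\C$ satisfies
\begin{equation}\label{eq:form}
\begin{split}
 2\Rea\bigl(e^{i\theta}\langle\cL f,Wf\rangle\bigr)
 -\kappa\int_X\Bigl(\frac{\cG a}a+\frac{\cG b}b\Bigr)W|f|^2\,d\mu
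 \qquad&\\
 \ge\frac\eps5\sum_{x,y}c_{xy}w_{xy}|\nabla f(x,y)|^2.&
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
For a pair $(x,y)$ write
\begin{gather*}
 A=\frac{a(y)}{a(x)},\qquad B=\frac{b(y)}{b(x)},\qquad
 d=\frac12\log\frac BA,\\
 \xi=W(x)^{1/2}f(x),\qquad \zeta=\omega_{xy}W(y)^{1/2}f(y).
\end{gather*}
Since $W(x)/W(y)=e^{2\alpha d}$, the left side of \eqref{eq:form} equals
\[
 \sum_{x,y}c_{xy}\Bigl[\bigl(2\eps+\kappa(A+B)\bigr)|\xi|^2
 -2\Rea\bigl(e^{\alpha d+i\theta}\zeta\overline\xi\bigr)\Bigr].
\]
Exchanging $x$ and $y$ inverts $A$ and $B$, changes the sign of $d$, swaps
$|\xi|$ and $|\zeta|$, and conjugates $\zeta\overline\xi$. We average the
two terms and use $A+B=2\sqrt{AB}\cosh d$. The bracket is then replaced by
\[
 D=\eps|\xi-\zeta|^2+\kappa N\cosh d
 -2\Rea\Bigl[\bigl(\cosh(\alpha d+i\theta)-\eps\bigr)
 \zeta\overline\xi\Bigr],
\]
where $N=\sqrt{AB}\,|\xi|^2+|\zeta|^2/\sqrt{AB}\ge2|\xi||\zeta|$.
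As $\alpha<1$, we have $|\sinh\alpha d|\le\alpha|\sinh d|$, and so
\begin{align*}
 |\cosh(\alpha d+i\theta)-\eps|^2
 &=\sinh^2\alpha d+\cos^2\theta-2\eps\cos\theta\cosh\alpha d+\eps^2\\
 &\le\alpha^2\sinh^2d+(\alpha+\eps)^2
 \le(\alpha\cosh d+\eps)^2 .
\end{align*}
It follows that
\[
 \frac D\eps\ge|\xi-\zeta|^2+N(\cosh d-1)
 =|\xi-\zeta|^2+\frac{U^2+V^2}2,
\]
with $U=|A^{1/2}-B^{1/2}|\,|\xi|$ and $V=|A^{-1/2}-B^{-1/2}|\,|\zeta|$.

On the other hand,
\[
 w_{xy}^{1/2}\,\nabla f(x,y)
 =\Bigl(\frac{1+A}{1+B}\Bigr)^{\alpha/2}\xi
 -\Bigl(\frac{1+A^{-1}}{1+B^{-1}}\Bigr)^{\alpha/2}\zeta .
\]
The inequality $|t^\alpha-1|\le|t-1|$ for $t>0$ gives
\[
 \Bigl|\Bigl(\frac{1+A}{1+B}\Bigr)^{\alpha/2}-1\Bigr|
 \le\bigl|\sqrt{1+A}-\sqrt{1+B}\bigr|\le|A^{1/2}-B^{1/2}|,
\]
and likewise for $A^{-1}$ and $B^{-1}$. By Cauchy--Schwarz,
\[
 w_{xy}|\nabla f(x,y)|^2\le(|\xi-\zeta|+U+V)^2\le5D/\eps.\qedhere
\]
\end{proof}

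\subsection{A maximal function}\label{subsec:maximal}

Let $(Y_t)_{t\ge0}$ be the right-continuous Markov chain on $X$ with
transition semigroup $Q_t$. For $v:X\to[0,\infty)$ define
\[
 \cM v(x)=\E_x\sup_{t\ge0}\,(Q_tv)(Y_t).
\]
The map $\cM$ is $1$-Lipschitz for the supremum norm, and
\begin{equation}\label{eq:super}
 v\le\cM v,\qquad Q_h\cM(Q_hv)\le\cM v\quad(h\ge0).
\end{equation}
The first inequality comes from $t=0$. The second holds because, by the
Markov property, its left side is $\E_x\sup_{t\ge h}(Q_tv)(Y_t)$.

For a finite filtration $(\cF_t)$ on a probability space, write
$F^*=\max_t\E[\,|F|\mid\cF_t]$. The weighted Doob inequality
\cite[Theorem~3.2.3]{HNVW} states that
\begin{equation}\label{eq:doob}
 \E\bigl[(F^*)^rG\bigr]\le(r')^r\,\E\bigl[|F|^rG^*\bigr],
 \qquad G\ge0,\quad1<r<\infty.
\end{equation}
For $G=1$ this is the usual Doob inequality. The next lemma is the
classical argument of Fefferman--Stein \cite{FS}, which we repeat to keep
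track of the constant.

\begin{lemma}\label{lem:maximal}
Let $1<p,q<\infty$. Put $K_{p,q}=p'$ if $p\le q$, and $K_{p,q}=pq'$ if
$p>q$. For every finite sequence of nonnegative functions,
\[
 \|(\cM v_j)_j\|_{L^p(X;\ell^q)}\le K_{p,q}\|(v_j)_j\|_{L^p(X;\ell^q)}.
\]
\end{lemma}

\begin{proof}
Normalize $\mu$ to have mass one and let $Y_0$ have law $\mu$. Put
$F_j=v_j(Y_0)$, and let $\cF_t$ be generated by $(Y_h)_{h\ge t}$.
Reversibility gives $\E[F_j\mid\cF_t]=(Q_tv_j)(Y_t)$. By right continuity
and monotone convergence, we may restrict the supremum defining $\cM$ to
finitely many times. In reverse order these give a finite filtration, and
$\cM v_j(Y_0)=\E[F_j^*\mid Y_0]$. Conditional expectations contract
$L^p(\ell^q)$, so it suffices to prove
\[
 \|(F_j^*)_j\|_{L^p(\ell^q)}\le K_{p,q}\|(F_j)_j\|_{L^p(\ell^q)},
\]
which we do for arbitrary random variables $F_j$.

For $q=p$ and for $q=\infty$, Doob's inequality gives the constant $p'$.
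The mixed-norm Riesz--Thorin theorem \cite{BP}, applied to the linear map
$(F_j)_j\mapsto(\E[F_j\mid\cF_t])_{j,t}$ from $L^p(\ell^q)$ to
$L^p(\ell^q(\ell^\infty))$, gives the same constant for all $q\ge p$.
If $p>q$, let $G\ge0$ have norm one in $L^{(p/q)'}$. Then
$\|G^*\|_{(p/q)'}\le p/q$, and \eqref{eq:doob} yields
\[
 \E\sum_j(F_j^*)^qG\le(q')^q\,\E\sum_j|F_j|^qG^*
 \le(q')^q\,\frac pq\,\|(F_j)_j\|_{L^p(\ell^q)}^q .
\]
Take the supremum over $G$ and note that $(p/q)^{1/q}\le p$.
\end{proof}

\subsection{The two-weight embedding}\label{subsec:weighted}

\begin{proposition}\label{prop:weighted}
Let $\alpha,\eps>0$ and $\cos\theta=\alpha+2\eps$. For all $f,g:X\to\C$
and $u,v:X\to(0,\infty)$,
\[
 \int_0^\infty|\langle\cL P_{te^{i\theta}}f,g\rangle|\,dt
 \le\frac5\eps
 \left(\int_X|f|^2\Bigl(\frac{\cM v}u\Bigr)^\alpha d\mu\right)^{1/2}
 \left(\int_X|g|^2\Bigl(\frac{\cM u}v\Bigr)^\alpha d\mu\right)^{1/2}.
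\]
\end{proposition}

\begin{proof}
Let $\kappa=\alpha+\eps$ and $\gamma=\kappa/\alpha$, and put
\begin{gather*}
 f_t=P_{te^{i\theta}}f,\qquad g_t=P_{te^{-i\theta}}g,\qquad
 u_t=Q_{\gamma t}u,\qquad v_t=Q_{\gamma t}v,\\
 a_t=\cM v_t,\qquad W_t=\Bigl(\frac{a_t}{u_t}\Bigr)^\alpha,\qquad
 w_t(x,y)=\Bigl(\frac{v_t(x)+v_t(y)}{u_t(x)+u_t(y)}\Bigr)^\alpha .
\end{gather*}
The functions $a_t$ and $u_t$ are Lipschitz in $t$ and bounded below by a
positive constant. By \eqref{eq:super}, $Q_{\gamma h}a_{t+h}\le a_t$ for
$h\ge0$. Differentiating at $h=0$ gives $\partial_ta_t\le\gamma\cG a_t$ for
almost every $t$. Since $\partial_tu_t=-\gamma\cG u_t$, we get
\[
 \partial_tW_t\le\kappa
 \Bigl(\frac{\cG a_t}{a_t}+\frac{\cG u_t}{u_t}\Bigr)W_t .
\]
Now apply Lemma~\ref{lem:form} with $a=a_t$ and $b=u_t$, and use
$a_t\ge v_t$. For almost every $t$,
\begin{align*}
 -\frac d{dt}\int_XW_t|f_t|^2\,d\mu
 &=2\Rea\bigl(e^{i\theta}\langle\cL f_t,W_tf_t\rangle\bigr)
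 -\int_X(\partial_tW_t)|f_t|^2\,d\mu\\
 &\ge\frac\eps5\sum_{x,y}c_{xy}\,w_t\,|\nabla f_t|^2 .
\end{align*}
Integration gives
\[
 \int_0^\infty\sum_{x,y}c_{xy}\,w_t\,|\nabla f_t|^2\,dt
 \le\frac5\eps\int_X|f|^2\Bigl(\frac{\cM v}u\Bigr)^\alpha d\mu .
\]
The same estimate holds with $(g,-\theta,v,u)$ in place of
$(f,\theta,u,v)$, and this replaces $w_t$ by $1/w_t$. Finally,
$\langle\cL P_{2te^{i\theta}}f,g\rangle=\langle\cL f_t,g_t\rangle$, so
\eqref{eq:green} gives
\[
 \int_0^\infty|\langle\cL P_{te^{i\theta}}f,g\rangle|\,dt
 \le\int_0^\infty\sum_{x,y}c_{xy}\,
 w_t^{1/2}|\nabla f_t|\cdot w_t^{-1/2}|\nabla g_t|\,dt .
\]
The Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\subsection{The mixed-norm embedding}\label{subsec:mixed}

We return to a general measure space and a general generator.

\begin{proposition}\label{prop:embedding}
Let $1<p,q<\infty$, $\alpha_0=\max\{|1-2/p|,|1-2/q|\}=\cos\phi_{p,q}$ and
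$|\theta|<\phi_{p,q}$. If $f$ and $g$ are finite sequences with entries in
$L^2\cap L^p$ and $L^2\cap L^{p'}$ respectively, then
\begin{equation}\label{eq:embedding}
 \int_0^\infty|\langle\cL P_{te^{i\theta}}f,g\rangle|\,dt
 \le\frac{C}{(\cos\theta-\alpha_0)^{1+3\alpha_0/2}}\,
 \|f\|_{L^p(X;\ell^q)}\|g\|_{L^{p'}(X;\ell^{q'})},
\end{equation}
where $C$ is an absolute constant.
\end{proposition}

\begin{proof}
\emph{Step 1. Choice of the weights.}
Suppose first that $X$ is finite and $\cL$ has the form \eqref{eq:graph}.
Put $\eps=(\cos\theta-\alpha_0)/3$ and $\alpha=\alpha_0+\eps$, so that
$\cos\theta=\alpha+2\eps$. For $r\in\{p,q,p',q'\}$ define $\tilde r$ by
\begin{equation}\label{eq:tilde}
 1-\frac2r=\alpha\Bigl(1-\frac2{\tilde r}\Bigr).
\end{equation}
This operation commutes with passing to the conjugate exponent. Since
$|1-2/\tilde r|\le\alpha_0/\alpha\le1-\eps$, all four exponents $\tilde r$
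lie in $(1,2/\eps]$.

By continuity and homogeneity, we may assume that $f=(f_j)_{j\le n}$ and
$g=(g_j)_{j\le n}$ have norm one and that their entries vanish nowhere.
Set
\[
 \rho(x)=\|f(x)\|_{\ell^q}^p,\qquad
 \nu_j(x)=\frac{|f_j(x)|^q}{\|f(x)\|_{\ell^q}^q},\qquad
 u_j=\rho^{1/\tilde p}\nu_j^{1/\tilde q}.
\]
Then $\int\rho\,d\mu=1$ and $\sum_j\nu_j=1$, so $u$ has norm one in
$L^{\tilde p}(\ell^{\tilde q})$. Also $|f_j|=\rho^{1/p}\nu_j^{1/q}$, so
\eqref{eq:tilde} gives $|f_j|^2=(\rho\nu_j)^{1-\alpha}u_j^{2\alpha}$. The
same construction applied to $g$ gives $v$ of norm one in
$L^{\tilde p'}(\ell^{\tilde q'})$. By H\"older's inequality, used twice,
and Lemma~\ref{lem:maximal},
\begin{align*}
 \sum_j\int_X|f_j|^2\Bigl(\frac{\cM v_j}{u_j}\Bigr)^\alpha d\mu
 &=\sum_j\int_X(\rho\nu_j)^{1-\alpha}(u_j\,\cM v_j)^\alpha\,d\mu\\
 &\le\Bigl(\sum_j\int_Xu_j\,\cM v_j\,d\mu\Bigr)^\alpha
 \le K_{\tilde p',\tilde q'}^\alpha .
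\end{align*}
The corresponding sum for $g$ is at most $K_{\tilde p,\tilde q}^\alpha$.
Either $\tilde p\le\tilde q$ or $\tilde p'\le\tilde q'$, so
$K_{\tilde p,\tilde q}K_{\tilde p',\tilde q'}\le(2/\eps)^3$. Apply
Proposition~\ref{prop:weighted} to $(f_j,g_j,u_j,v_j)$ and sum over $j$ by
Cauchy--Schwarz. The left side of \eqref{eq:embedding} is at most
\[
 \frac5\eps\Bigl(\frac2\eps\Bigr)^{3(\alpha_0+\eps)/2}
 \le C\eps^{-1-3\alpha_0/2},
\]
because $\eps^{-\eps}$ is bounded.

\medskip
\noindent\emph{Step 2. Approximation.}
For general $\cL$, let $\cL_\delta=(I-P_\delta)/\delta$ with $\delta>0$.
Take finitely many disjoint sets of finite positive measure, and let $S$
be the orthogonal projection onto the span of their indicators. It
averages over each set, so it contracts $L^\infty$ and all the mixed
norms. We identify its range with the functions on a finite measure space.
There $T=SP_\delta S$ is a selfadjoint contraction of $L^\infty$, so its
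matrix satisfies
\[
 \mu_xT_{xy}=\mu_y\overline{T_{yx}},\qquad\sum_y|T_{xy}|\le1 .
\]
For $y\ne x$, write $T_{xy}=\delta k_{xy}\omega_{xy}$ in polar form, with
$\omega_{xy}=1$ if $T_{xy}=0$. On the diagonal put
\[
 \omega_{xx}=-1,\qquad
 2\delta k_{xx}=1-T_{xx}-\sum_{y\ne x}|T_{xy}|\ge0 .
\]
With these choices, $S\cL_\delta S=(I-T)/\delta$ has the form
\eqref{eq:graph} on the range of $S$. Let
$\varphi_t(\lambda)=\lambda e^{-te^{i\theta}\lambda}$. Step~1, applied to
$Sf$ and $Sg$, bounds
\[
 \int_0^R|\langle\varphi_t(S\cL_\delta S)Sf,Sg\rangle|\,dt,
 \qquad R<\infty,
\]
by the right side of \eqref{eq:embedding}.

The projections $S$, directed by inclusion of their ranges, converge
strongly to $I$ on $L^2$. Hence $(S\cL_\delta S)^k\to\cL_\delta^k$ strongly
for every $k$, with norms at most $\delta^{-k}$. Expanding $\varphi_t$ in
its power series, we see that the integrand converges to
$|\langle\varphi_t(\cL_\delta)f,g\rangle|$ uniformly on $[0,R]$. Next,
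$\varphi_t(\cL_\delta)\to\varphi_t(\cL)$ strongly as $\delta\to0$ for each
$t>0$, by the spectral theorem, since $\varphi_t$ is bounded and continuous
on $[0,\infty)$. Apply Fatou's lemma and let $R\to\infty$.
\end{proof}

\section{\texorpdfstring{$L^p(\ell^q)$}{Lp(lq)} holomorphic functional calculus}
\label{sec:calculus}

\subsection{Imaginary powers and boundary multipliers}\label{subsec:upper}

From here on the argument is the scalar one of \cite{CD}, whose second
step goes back to \cite{Meda,CM,GCMST}. We give it in full.

\begin{proof}[Proof of Theorem~\ref{thm:A}, upper bounds]
Write $\sigma=\sigma_{p,q}$ and $\phi=\phi_{p,q}$, and note that
$1+3\alpha_0/2=\beta+1/2$. Let $f$ and $g$ be as in
Proposition~\ref{prop:embedding}, both of norm one.

\medskip
\noindent\emph{Step 1. Imaginary powers.}
For $|\theta|<\pi/2$ and $\lambda>0$, Euler's integral gives
\[
 \lambda^{i\tau}=\frac{e^{\theta\tau+i\theta}}{\Gamma(1-i\tau)}
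 \int_0^\infty t^{-i\tau}\lambda e^{-te^{i\theta}\lambda}\,dt .
\]
The right side vanishes at $\lambda=0$. Moreover,
$|\Gamma(1-i\tau)|^2=\pi\tau/\sinh\pi\tau\ge c(1+|\tau|)e^{-\pi|\tau|}$.
The spectral theorem and Fubini's theorem therefore give
\begin{equation}\label{eq:euler}
 |\langle\cL^{i\tau}(I-\Pi_0)f,g\rangle|
 \le\frac{Ce^{\theta\tau+\pi|\tau|/2}}{(1+|\tau|)^{1/2}}
 \int_0^\infty|\langle\cL P_{te^{i\theta}}f,g\rangle|\,dt .
\end{equation}
Choose $\theta=-\phi\tau/(1+|\tau|)$. Then $\theta\tau\le\phi-\phi|\tau|$,
and concavity of the cosine on $[0,\phi]$ gives
$\cos\theta-\alpha_0\ge(1-\alpha_0)/(1+|\tau|)$. Inserting
\eqref{eq:embedding} into \eqref{eq:euler} proves \eqref{eq:powers}. The
case $\tau=0$ shows that $\Pi_0$ is bounded.

\medskip
\noindent\emph{Step 2. Multipliers.}
Let $\sigma>0$, $s>\beta+1$ and $\cH^s_\sigma(m)\le1$. Put
$\psi(z)=ze^{-z}$ and
\[
 h_t(z)=m(e^z/t)\,\psi(e^z),\qquad t>0,\quad z=x+iy,\quad|y|\le\sigma .
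\]
We claim that $\widehat h_t(\tau)=\int_\R e^{-ix\tau}h_t(x)\,dx$ satisfies
\begin{equation}\label{eq:mellin}
 \sup_{t>0}|\widehat h_t(\tau)|\le C(1+|\tau|)^{-s}e^{-\sigma|\tau|}.
\end{equation}
Since $\sigma<\pi/2$, the function $\psi(e^z)$ and each of its derivatives
are $O(e^{-|x|})$ on the strip. By Cauchy's theorem and dominated
convergence, we may move the line of integration to $y=\pm\sigma$, with the
sign chosen so that $y\tau\le0$. This gives
\[
 \widehat h_t(\tau)=e^{-\sigma|\tau|}\int_\R e^{-ix\tau}h_t(x+iy)\,dx .
\]
Take $\chi\in C_c^\infty((-\log2,\log2))$ with
$\sum_{k\in\mathbb Z}\chi(x-k)^2=1$. Then $h_t(\cdot+iy)=\sum_kF_kG_k$,
where
\[
 F_k(x)=\chi(x-k)\,m(e^{x+iy}/t),\qquad G_k(x)=\chi(x-k)\,\psi(e^{x+iy}).
\]
The change of variable $\lambda=e^{x-k}$ shows that $\|F_k\|_{H^s}\le C$,
and the decay of $\psi$ gives $\|G_k\|_{H^s}\le Ce^{-|k|}$. From
$1+|\tau|\le(1+|\xi|)(1+|\tau-\xi|)$ and Cauchy--Schwarz,
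\[
 (1+|\tau|)^s\,|\widehat F_k*\widehat G_k(\tau)|
 \le C\|F_k\|_{H^s}\|G_k\|_{H^s}.
\]
Summing over $k$ proves \eqref{eq:mellin}.

For $\lambda>0$ we have $m(\lambda)\psi(t\lambda)=h_t(\log t\lambda)$ and
$\int_0^\infty\psi(t\lambda)\lambda e^{-t\lambda}\,dt=1/4$. By Fourier
inversion,
\[
 m(\lambda)=\frac2\pi\int_\R\int_0^\infty
 \widehat h_t(\tau)\,t^{i\tau}\lambda^{i\tau}\,\lambda e^{-t\lambda}
 \,dt\,d\tau .
\]
The integral of the absolute value is bounded uniformly in $\lambda$, so we
may integrate against the spectral measure. By \eqref{eq:mellin},
\[
 |\langle m(\cL)(I-\Pi_0)f,g\rangle|
 \le C\int_\R\frac{e^{-\sigma|\tau|}}{(1+|\tau|)^{s}}
 \int_0^\infty|\langle\cL P_t\,\cL^{i\tau}(I-\Pi_0)f,g\rangle|\,dt\,d\tau .
\]
By \eqref{eq:embedding} with $\theta=0$ and by \eqref{eq:powers}, the inner
integral is at most $C(1+|\tau|)^\beta e^{\sigma|\tau|}$. The outer
integral then converges, since $s>\beta+1$. Adding $m(0)\Pi_0$ gives
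\eqref{eq:multiplier}.

If $\theta>\sigma$, Cauchy's estimates give
$\cH^s_\sigma(m)\le C\|m\|_{H^\infty(\Sigma_\theta)}$, so the
$H^\infty(\Sigma_\theta)$ calculus is bounded. For $p=q=2$, the assertions
about multipliers follow from the spectral theorem in each coordinate.
\end{proof}

\subsection{Optimality of the angle}\label{subsec:sharp}

The scalar obstruction on the Hamming cube is classical; see \cite{IN}. We
move it to the fibre by translations, as in \cite[Theorem~3.1]{He}.

Let $X=\{-1,1\}^{\mathbb N}$ with its Haar probability measure, and let
$\cL$ multiply each Walsh function $x_{j_1}\cdots x_{j_k}$ by its degree
$k$. Then $P_t$ is convolution with the product probability measure whose
coordinates have mean $e^{-t}$. Thus $(P_t)$ is a symmetric contraction
semigroup.

\begin{proposition}\label{prop:cube}
For this generator and $\phi_{p,q}<\theta<\pi/2$, there is $t>0$ such that
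$P_{te^{i\theta}}$ is unbounded on $L^p(X;\ell^q)$.
\end{proposition}

\begin{proof}
Choose $r\in\{p,q\}$ with $\cos\theta<|1-2/r|$. As $w\to0$ in $\C$,
Taylor's formula gives
\[
 \|1+wx_1\|_{L^r}^r=1+\frac{r^2}4\Phi(w)+o(|w|^2),\qquad
 \Phi(w)=|w|^2+\Bigl(1-\frac2r\Bigr)\Rea(w^2).
\]
For $|\zeta|=1$, the derivative of $\Phi(e^{-te^{i\theta}}\zeta)$ at $t=0$
is
\[
 -2\cos\theta-2\Bigl(1-\frac2r\Bigr)\Rea(e^{i\theta}\zeta^2),
\]
which is positive for a suitable $\zeta$. Fix $z=te^{i\theta}$ with $t$
small, and then let $w$ be a small positive multiple of $\zeta$. We obtain
\[
 \Lambda:=\frac{\|1+e^{-z}wx_1\|_{L^r}}{\|1+wx_1\|_{L^r}}>1 .
\]
By independence, $f_n=\prod_{j\le n}(1+wx_j)$ satisfies
$\|P_zf_n\|_{L^r}=\Lambda^n\|f_n\|_{L^r}$. If $r=p$, place $f_n$ in a
single coordinate and let $n\to\infty$.

If $r=q$, associate with any function $f$ of $x_1,\dots,x_n$ the finite
sequence
\[
 Jf(x)=\bigl(2^{-n/q}f(x_1y_1,\dots,x_ny_n)\bigr)_{y\in\{-1,1\}^n}.
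\]
Then $\|Jf(x)\|_{\ell^q}=\|f\|_{L^q}$ for every $x$, and $P_zJ=JP_z$. So
$P_z$ multiplies the $L^p(X;\ell^q)$ norm of $Jf_n$ by $\Lambda^n$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:A}]
Let $0<\vartheta<\sigma_{p,q}$. Choose
$\phi_{p,q}<\theta<\pi/2-\vartheta$, and take $z=te^{i\theta}$ from
Proposition~\ref{prop:cube}. The function $m(\lambda)=e^{-z\lambda}$ is
bounded on $\Sigma_{\pi/2-\theta}$, so $\cH^s_\vartheta(m)<\infty$ for
every $s$. Yet $m(\cL)$ is unbounded. Hence the
$H^\infty(\Sigma_\vartheta)$ calculus is unbounded, and
\eqref{eq:multiplier} fails at the angle $\vartheta$ for every $s$.
Estimate \eqref{eq:powers} also fails at the angle $\vartheta$, whatever
the polynomial factor, since by Step~2 it would imply
\eqref{eq:multiplier} at that angle for large $s$.
\end{proof}

\section{An application}\label{sec:applications}

Proposition~\ref{prop:weighted} does not involve the fibre, so it can also
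be used for other lattices.

\begin{corollary}
Let $1<p,r_1,\dots,r_k<\infty$,
$E=\ell^{r_1}(\ell^{r_2}(\cdots\ell^{r_k}))$ and
$\sigma=\max\{\sigma_p,\sigma_{r_1},\dots,\sigma_{r_k}\}$. Every generator
of a symmetric contraction semigroup has a bounded
$H^\infty(\Sigma_\vartheta)$ calculus on $L^p(X;E)$ for each
$\vartheta>\sigma$. The threshold $\sigma$ cannot be lowered.
\end{corollary}

\begin{proof}
We follow the proof of Proposition~\ref{prop:embedding} with
$\alpha_0=\sin\sigma$. Take a finite array $f$ of norm one with nowhere
vanishing entries. Dividing each partial norm by the next gives
$|f|=\rho^{1/p}\prod_i\nu_i^{1/r_i}$, where $\int\rho\,d\mu=1$ and
$\nu_i(x,j_1,\dots,j_i)$ sums to one over $j_i$. With the notation
\eqref{eq:tilde}, put $u=\rho^{1/\tilde p}\prod_i\nu_i^{1/\tilde r_i}$.
Then $|f|^2=(\rho\prod_i\nu_i)^{1-\alpha}u^{2\alpha}$, and $u$ has norm one
in $L^{\tilde p}(\tilde E)$, where
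$\tilde E=\ell^{\tilde r_1}(\cdots\ell^{\tilde r_k})$.

For every UMD Banach function space $Z$ and $1<r<\infty$, the
coordinatewise maximal function satisfies
$\|F^*\|_{L^r(Z)}\le C_{r,Z}\|F\|_{L^r(Z)}$; see
\cite[Lemma~3.1 and Theorem~3.2]{VY}. This applies to $\tilde E$ and its
dual, and gives Lemma~\ref{lem:maximal} for these spaces with some finite
constant. We obtain \eqref{eq:embedding} on
$L^p(X;E)\times L^{p'}(X;E^*)$ for $|\theta|<\pi/2-\sigma$, with a constant
depending only on $\theta$ and the exponents.

Let $\sigma<\sigma_1<\min\{\vartheta,\pi/2\}$. Using \eqref{eq:euler} with
$|\theta|=\pi/2-\sigma_1$ and $\theta\tau\le0$, we bound the imaginary
powers by $Ce^{\sigma_1|\tau|}$. Step~2 of Subsection~\ref{subsec:upper},
at the angle $\sigma_1$, then gives the calculus. Optimality follows from
Theorem~\ref{thm:A}, since $E$ contains each $\ell^{r_i}$ isometrically.
\end{proof}

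\section*{AI Declaration}
This article, including its proofs, was produced by an AI system (Claude,
Anthropic).

\end{document}
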